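\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbb U}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A two-point maximum principle]{A two-point maximum principle for
quasiconformal harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C62, Secondary 31A05, 35B50}

\begin{abstract}
We give a short proof of Kalaj's theorem that a $C^2$ quasiconformal
self-mapping of the unit disk with $|\Delta w|\le B|\nabla w|^2$ is
bi-Lipschitz. The upper and the lower bound come from one second
derivative test for a function of two points. Apart from the maximum
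principle, the proof needs only the classical quasisymmetry of plane
quasiconformal mappings.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Definitions and notation}

We write $\U$ for the unit disk and $S^1$ for the unit circle. The
gradient of a real function $u$ is treated as the complex number
$\nabla u=2u_{\bar z}$. For a complex function $w$ put
\[
|\nabla w|=|w_z|+|w_{\bar z}|,\qquad l(\nabla w)=|w_z|-|w_{\bar z}|,
\qquad J_w=|\nabla w|\,l(\nabla w).
\]
An orientation preserving $C^1$ homeomorphism $w$ is
$K$-quasiconformal ($K$-q.c.) if
\begin{equation}\label{qc}
|\nabla w|\le K\,l(\nabla w).
\end{equation}
Zeros of $\nabla w$ are allowed. For q.c.\ mappings that are not
smooth, see \cite{Ahl}. We study $C^2$ q.c.\ mappings such that
\begin{equation}\label{pdi}
|\Delta w|\le B|\nabla w|^2
\end{equation}
for a constant $B\ge0$. If $w=u+iv$, then $|\nabla u|$ and
$|\nabla v|$ lie between $l(\nabla w)$ and $|\nabla w|$. Hence
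\eqref{qc} and \eqref{pdi} give
\begin{equation}\label{scalar}
K^{-1}|\nabla w|\le|\nabla u|,\,|\nabla v|\le|\nabla w|,
\qquad |\Delta u|\le BK^2|\nabla u|^2 .
\end{equation}

Inequality \eqref{pdi} comes from harmonic mappings. Let $\Sigma$ be a
compact Riemann surface with a possibly empty border. A conformal
metric $\rho$, positive and $C^1$ in the interior, is
\emph{approximately analytic} if $|\nabla\log\rho|$ is bounded in a
chart near each point of $\Sigma$, border points included. Such a
$\rho$ lies locally between two positive constants. A $C^2$ mapping
$w$ into the interior of $(\Sigma,\rho)$ is \emph{harmonic} if, in
local parameters,
\[
w_{z\bar z}+\big((\log\rho^2)_w\circ w\big)\,w_zw_{\bar z}=0 .
\]
Since $4|w_zw_{\bar z}|\le|\nabla w|^2$, it satisfies \eqref{pdi}
wherever $|\nabla\log\rho|\circ w\le B$.

\subsection{Background}

The study of harmonic q.c.\ mappings began with Martio \cite{Mar}.
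Pavlovi\'c \cite{Pav} proved that Euclidean harmonic q.c.\
self-mappings of $\U$ are bi-Lipschitz. For more general domains see
\cite{Kdist,BM} and the recent paper \cite{KZ}. Astala and Manojlovi\'c
\cite{AM} found a short proof of Pavlovi\'c's theorem. Their upper
bound uses Gehring's higher integrability and a Sobolev iteration.
Their lower bound uses the Astala--Gehring distortion theorem and the
superharmonicity of $\log J_w$ for Euclidean harmonic $w$.

Kalaj \cite{K} extended Pavlovi\'c's theorem to all q.c.\ solutions of
\eqref{pdi}. He takes the upper bound from his work with Mateljevi\'c
\cite{KM}, which rests on the Heinz--Bernstein gradient estimate
\cite{Hz}. For the lower bound he proves a Schwarz type lemma,
renormalizes $w$ by M\"obius transformations, and establishes $C^1$
compactness of the resulting sequence. A contradiction then follows
from Berg's version \cite{Berg} of Lewy's theorem \cite{Lewy} and from
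the Carleman--Hartman--Wintner lemma \cite{HW}. Our proof uses none of
these results.

\subsection{Main results}

We prove the main theorem of \cite{K} in full.

\begin{theorem}[The main theorem]\label{main}
Every $C^2$ $K$-quasiconformal mapping $w$ of $\U$ onto itself that
satisfies \eqref{pdi} is bi-Lipschitz: for some $L\ge1$,
\[
L^{-1}|x-y|\le|w(x)-w(y)|\le L|x-y|,\qquad x,y\in\U .
\]
\end{theorem}

As in \cite{K}, it has the following consequence.

\begin{theorem}\label{surf}
Let $(\Sigma_1,\sigma)$ and $(\Sigma_2,\rho)$ be compact bordered
Riemann surfaces with approximately analytic metrics. Then every q.c.\
harmonic homeomorphism between their interiors is bi-Lipschitz for the
length distances of $\sigma$ and $\rho$.
\end{theorem}

\begin{remark}
We do not assume that $J_w\ne0$; this is part of the conclusion. If
$w(0)=0$, the proof gives a constant $L$ that depends only on $K$ and
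$B$ (Remark~\ref{unif}).
\end{remark}

Section~2 proves Theorem~\ref{main}, and Section~3 deduces
Theorem~\ref{surf}. The idea is as follows. Comparison with $\log|z|$
shows that $1-|w(z)|$ is comparable to $1-|z|$. By quasisymmetry, both
bounds then hold when $x$ or $y$ lies on $S^1$. If one of them failed
inside, with a suitably larger constant, an explicit function of
$(x,y)$ would have an interior maximum. We rule this out by moving $x$
conformally and $y$ anticonformally. For the upper bound the motion
keeps the direction of $x-y$. For the lower bound it keeps, to first
order, the direction of $w(x)-w(y)$.

Several ingredients are borrowed. The passage to a scalar inequality,
as in \eqref{scalar}, is from \cite{KM}. Exponentiating to absorb a
quadratic gradient term is classical, and it is applied to $|w|$ in
\cite[Lemma~2.3]{K}, which contains one half of Lemma~\ref{radial}
below. Our upper bound follows the doubling of variables of Kruzhkov
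and Ishii--Lions \cite{IL}, with the reflection coupling of \cite{LR};
see the survey \cite{And}. In other problems, two-point functions were
used for lower distance bounds by Huisken \cite{Hui}, and with a
solution-dependent rotation by Weinkove \cite{Wei}. The step we have
not found in the literature is the motion that gives the lower bound,
Case~2 of Lemma~\ref{two}.

\section{Proof of the main theorem}

We quote one classical fact, valid for all q.c.\ mappings.

\begin{proposition}[Quasisymmetry]\label{qs}
For each $K\ge1$ there is $H=H(K)$ with the following property. A
$K$-q.c.\ mapping $f$ of $\U$ onto itself with $f(0)=0$ extends to a
homeomorphism of $\overline\U$, and for $x,y,z\in\overline\U$
\[
|x-z|\le|x-y|\quad\Longrightarrow\quad|f(x)-f(z)|\le H|f(x)-f(y)| .
\]
\end{proposition}

Indeed, $f$ extends by reflection to a $K$-q.c.\ homeomorphism of
$\mathbb C$ \cite[Chapter~III]{Ahl}, and these are quasisymmetric
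\cite[Theorem~3.5.3]{AIM}. The proposition also applies to $f^{-1}$,
which is again $K$-q.c.

We need three lemmas. In the first two, $w$ is as in
Theorem~\ref{main}, with $w(0)=0$, and is extended to $\overline\U$.
For a real $C^2$ function $h$ and a constant $A>0$ we shall twice use
the identity
\begin{equation}\label{exp}
\Delta e^{\pm Ah}=Ae^{\pm Ah}\big(A|\nabla h|^2\pm\Delta h\big).
\end{equation}

\begin{lemma}\label{radial}
There is $c>0$ such that
$c(1-|z|)\le 1-|w(z)|\le c^{-1}(1-|z|)$ on $\overline\U$.
\end{lemma}

\begin{proof}
Let $h=\log|w|$ and $\alpha=(B+1)K^2\ge1$. For $0<|z|<1$ we have
$|\nabla h|\ge l(\nabla w)/|w|\ge|\nabla w|/(K|w|)$, and therefore
\[
|\Delta h|=\Big|\re\Big(\frac{\Delta w}{w}
-\frac{4w_zw_{\bar z}}{w^2}\Big)\Big|
\le(B+1)\frac{|\nabla w|^2}{|w|^2}\le\alpha|\nabla h|^2 .
\]
By \eqref{exp}, the functions $|w|^{\alpha}-1$ and $|w|^{-\alpha}-1$
are subharmonic there. Both vanish on $S^1$, and the first is negative
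on $|z|=1/2$. Choose $c_1,c_2>0$ so that
\[
|w|^{\alpha}-1\le c_1\log|z|,\qquad |w|^{-\alpha}-1\le-c_2\log|z|
\]
on $|z|=1/2$. By the maximum principle these inequalities hold for
$1/2\le|z|\le1$. On that annulus they give
\[
\alpha(1-|w|)\ge1-|w|^\alpha\ge c_1(1-|z|),\qquad
1-|w|\le|w|^{-\alpha}-1\le2c_2(1-|z|).
\]
On $|z|\le1/2$ the quotient $(1-|w|)/(1-|z|)$ is continuous and
positive, which completes the proof.
\end{proof}

\begin{lemma}\label{bdry}
There is $C\ge1$ such that, for $x\in S^1$ and $y\in\overline\U$,
\begin{equation}\label{bil}
C^{-1}|x-y|\le|w(x)-w(y)|\le C|x-y| .
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be $w$ or $w^{-1}$. In both cases $1-|f(z)|\ge c(1-|z|)$ by
Lemma~\ref{radial}. Put $z=(1-\frac12|x-y|)x$, so that
$|x-z|=1-|z|=\frac12|x-y|$. By Proposition~\ref{qs},
\[
H|f(x)-f(y)|\ge|f(x)-f(z)|\ge1-|f(z)|\ge\tfrac c2|x-y| .
\]
For $f=w$ this is the left half of \eqref{bil}, with $C=2H/c$. For
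$f=w^{-1}$, applied to the points $w(x)$ and $w(y)$, it is the right
half.
\end{proof}

The third lemma carries \eqref{bil} from the boundary to the interior.
Its proof uses only calculus.

\begin{lemma}[Two-point maximum principle]\label{two}
Let $D\subset\mathbb C$ be a bounded domain. Let
$w:\overline D\to\mathbb C$ be continuous and injective, of class
$C^2$ in $D$, and subject to \eqref{qc} and \eqref{pdi}. Put
$d=\operatorname{diam}w(\overline D)$ and fix $A>BK^4$. If \eqref{bil}
holds for $x\in\partial D$, $y\in\overline D$, then it holds for all
$x,y\in\overline D$ with $L=Ce^{Ad}$ in place of $C$.
\end{lemma}

\begin{proof}
On $\overline D\times\overline D$ put $t=|x-y|$, $T=|w(x)-w(y)|$ and
\[
F_+=\frac{e^{AT}-1}{A}-Lt,\qquad F_-=\frac{e^{-AT}-1}{A}+\frac tL .
\]
Since $F_+\ge T-Lt$ and $F_-\ge t/L-T$, it suffices to prove that
$F_\pm\le0$. This is clear if $x=y$. If $x$ or $y$ lies on
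$\partial D$, then \eqref{bil} gives
\[
F_+\le e^{Ad}T-Lt\le0,\qquad F_-\le-e^{-Ad}T+t/L\le0 .
\]

Suppose that $F_+$ or $F_-$ has a positive maximum, attained at
$(x,y)$. Then $x$ and $y$ are distinct points of $D$, and
$w(x)\ne w(y)$. Rotating the two planes, we may assume that $x-y$ and
$w(x)-w(y)$ are positive real numbers. Write $w=u+iv$. At $(x,y)$ we
have $\nabla_xt=1$, $\nabla_yt=-1$, $\nabla_xT=\nabla u(x)$ and
$\nabla_yT=-\nabla u(y)$. As the first derivatives of $F_\pm$ vanish,
\[
\nabla u(x)=\nabla u(y)=m,\qquad\text{where }m=(Le^{-AT})^{\pm1}>0 .
\]
Put $p=\nabla v(x)$ and $q=\nabla v(y)$. For constants
$a,b\in\mathbb C$ and small $\zeta\in\mathbb C$ let
\[
x_\zeta=x+a\zeta,\qquad y_\zeta=y+b\bar\zeta,\qquad
X(\zeta)+iY(\zeta)=w(x_\zeta)-w(y_\zeta),
\]
with $X,Y$ real. The chain rule gives
$\Delta X(0)=|a|^2\Delta u(x)-|b|^2\Delta u(y)$. Together with
\eqref{scalar}, it yields at $\zeta=0$
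\begin{equation}\label{chain}
\nabla X=m(\bar a-b),\qquad \nabla Y=\bar ap-b\bar q,\qquad
|\Delta X|\le BK^2m^2(|a|^2+|b|^2).
\end{equation}
Replacing both distances in $F_\pm$ by real parts, define
\[
G(\zeta)=\frac{e^{\pm AX(\zeta)}-1}{A}
\mp L^{\pm1}\re(x_\zeta-y_\zeta),
\qquad\text{so that }G(0)=F_\pm(x,y).
\]
We shall choose $a$ and $b$ so that
\begin{equation}\label{goal}
A|\nabla X(0)|^2>|\Delta X(0)|\qquad\text{and}\qquad
G(\zeta)\le F_\pm(x_\zeta,y_\zeta)+O(|\zeta|^4).
\end{equation}
This is a contradiction. The last term of $G$ is affine, so the first
inequality and \eqref{exp} give $\Delta G(0)>0$. The second inequality
and maximality give $G(\zeta)\le G(0)+O(|\zeta|^4)$, and hence
$\Delta G(0)\le0$.

\smallskip
\emph{Case 1: the function $F_+$.} Take $a=1$, $b=-1$. By
\eqref{chain}, $|\nabla X(0)|^2=4m^2$ and
$|\Delta X(0)|\le2BK^2m^2<4Am^2$. The difference
$x_\zeta-y_\zeta=x-y+2\re\zeta$ stays real and positive, and
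$X\le|X+iY|$. Hence $G(\zeta)\le F_+(x_\zeta,y_\zeta)$, and
\eqref{goal} holds.

\smallskip
\emph{Case 2: the function $F_-$.} Take $a=q$, $b=p$. Then
$\nabla Y(0)=0$, so $Y=O(|\zeta|^2)$. Since $X(0)>0$, it follows that
$|X+iY|=X+O(|\zeta|^4)$. Also
$\re(x_\zeta-y_\zeta)\le|x_\zeta-y_\zeta|$, so the second inequality
in \eqref{goal} holds. For the first, \eqref{qc} and \eqref{scalar}
give $|p|\ge m/K>0$ and
\[
m\im p=J_w(x)\ge|\nabla w(x)|^2/K\ge m|p|/K .
\]
The same is true of $q$. Thus
\[
|\nabla X(0)|=m|p-\bar q|\ge m(\im p+\im q)\ge m(|p|+|q|)/K>0,
\]
and by \eqref{chain}
\[
|\Delta X(0)|\le BK^2m^2(|p|^2+|q|^2)\le BK^4|\nabla X(0)|^2
<A|\nabla X(0)|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Precomposition with a conformal mapping preserves \eqref{qc} and
\eqref{pdi}, and M\"obius self-mappings of $\U$ are bi-Lipschitz. So
we may assume that $w(0)=0$. Now apply Lemma~\ref{bdry}, and then
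Lemma~\ref{two} with $D=\U$.
\end{proof}

\begin{remark}\label{unif}
Let $w(0)=0$ and $|z|\le1/2$. Apply Proposition~\ref{qs} at the point
$z$, comparing $0$ with a point of $S^1$ whose image is nearest to
$w(z)$. This gives $|w(z)|\le H(1-|w(z)|)$. If $|z|=1/2$, comparing
$2z$ with $0$ gives $1-|w(z)|\le H|w(z)|$. These are the only bounds
on $w$ needed to choose $c_1$, $c_2$ and $c$ in Lemma~\ref{radial}.
Hence $L$ depends only on $K$ and $B$.
\end{remark}

\section{Applications}

We pass to surfaces by a conformal localization similar to those in
\cite{KM,K}. Two further classical facts are needed. A q.c.\
homeomorphism between the interiors of compact bordered Riemann
surfaces extends to a homeomorphism of the bordered surfaces (see
\cite[\S I.8]{LV}). A conformal mapping of a $C^\infty$ Jordan domain
onto $\U$ extends to a smooth diffeomorphism of the closures
(Kellogg--Warschawski, see \cite[\S3.3]{Pom}).

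\begin{proof}[Proof of Theorem~\ref{surf}]
Extend the mapping $w$ to the border and fix $P\in\Sigma_1$. Work in
charts at $P$ and $w(P)$ in which the borders, if present, lie on the
real axis. Choose a small $C^\infty$ Jordan domain $\Omega$ in the
interior of $\Sigma_2$ that contains all interior points near $w(P)$.
Then $D=w^{-1}(\Omega)$ is a Jordan domain that contains all interior
points near $P$, and $w$ satisfies \eqref{pdi} in $D$ for some $B$.

Let $\varphi:D\to\U$ and $\psi:\Omega\to\U$ be conformal bijections.
The functions $\psi'$, $1/\psi'$ and $\psi''$ are bounded, and
\[
\Delta(\psi\circ w)=\psi'(w)\Delta w+4\psi''(w)w_zw_{\bar z},\qquad
|\nabla(\psi\circ w)|=|\psi'(w)|\,|\nabla w| .
\]
So $\psi\circ w\circ\varphi^{-1}$ satisfies \eqref{pdi} with another
constant, and by Theorem~\ref{main} it is bi-Lipschitz. The mapping
$\varphi$ is conformal in a full neighborhood of $P$, by Schwarz
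reflection if $P$ is a border point. Hence $|\nabla w|$ and
$1/l(\nabla w)$ are bounded near $P$.

The metrics lie locally between positive constants, and $\Sigma_1$ is
compact. Therefore $w$ is a diffeomorphism of the interiors, and the
differentials of $w$ and $w^{-1}$ are bounded with respect to $\sigma$
and $\rho$. Integration along curves gives the assertion.
\end{proof}

\subsection{An open question}
Case~2 of Lemma~\ref{two} uses the dimension. In the plane $Y$ is a
scalar function, and two similarities suffice to cancel its gradient.
In $\mathbb R^n$ it has $n-1$ components, and in general this
cancellation is impossible for $n\ge3$. We do not know whether another
two-point function yields a lower bound there.

\begin{thebibliography}{99}

\bibitem{Ahl} L. V. Ahlfors, \emph{Lectures on quasiconformal
mappings}, 2nd ed., Amer. Math. Soc., 2006.

\bibitem{And} B. Andrews, \emph{Moduli of continuity, isoperimetric
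profiles, and multi-point estimates in geometric heat equations},
Surv. Differ. Geom. \textbf{19} (2015), 1--47.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic
partial differential equations and quasiconformal mappings in the
plane}, Princeton Univ. Press, 2009.

\bibitem{AM} K. Astala and V. Manojlovi\'c, \emph{On Pavlovi\'c's
theorem in space}, Potential Anal. \textbf{43} (2015), 361--370.

\bibitem{Berg} P. W. Berg, \emph{On univalent mappings by solutions of
linear elliptic partial differential equations}, Trans. Amer. Math.
Soc. \textbf{84} (1957), 310--318.

\bibitem{BM} V. Bo\v zin and M. Mateljevi\'c, \emph{Quasiconformal and
HQC mappings between Lyapunov Jordan domains}, Ann. Sc. Norm. Super.
Pisa Cl. Sci. (5) \textbf{21} (2020), 107--132.

\bibitem{HW} P. Hartman and A. Wintner, \emph{On the local behavior of
solutions of non-parabolic partial differential equations}, Amer. J.
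Math. \textbf{75} (1953), 449--476.

\bibitem{Hz} E. Heinz, \emph{On certain nonlinear elliptic
differential equations and univalent mappings}, J. Analyse Math.
\textbf{5} (1956/57), 197--272.

\bibitem{Hui} G. Huisken, \emph{A distance comparison principle for
evolving curves}, Asian J. Math. \textbf{2} (1998), 127--133.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of
fully nonlinear second-order elliptic partial differential equations},
J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{K} D. Kalaj, \emph{On quasiconformal harmonic maps between
surfaces}, arXiv:0905.0699.

\bibitem{Kdist} D. Kalaj, \emph{Harmonic mappings and distance
function}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{10} (2011),
669--681.

\bibitem{KM} D. Kalaj and M. Mateljevi\'c, \emph{On certain nonlinear
elliptic PDE and quasiconformal maps between Euclidean surfaces},
arXiv:0804.2785.

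\bibitem{KZ} D. Kalaj and D. Zhong, \emph{Local and global
invertibility of pluriharmonic mappings}, arXiv:2608.11948.

\bibitem{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal
mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem{Lewy} H. Lewy, \emph{On the non-vanishing of the Jacobian in
certain one-to-one mappings}, Bull. Amer. Math. Soc. \textbf{42}
(1936), 689--692.

\bibitem{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of
multidimensional diffusions by reflection}, Ann. Probab. \textbf{14}
(1986), 860--872.

\bibitem{Mar} O. Martio, \emph{On harmonic quasiconformal mappings},
Ann. Acad. Sci. Fenn. Ser. A I \textbf{425} (1968).

\bibitem{Pav} M. Pavlovi\'c, \emph{Boundary correspondence under
harmonic quasiconformal homeomorphisms of the unit disk}, Ann. Acad.
Sci. Fenn. Math. \textbf{27} (2002), 365--372.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary behaviour of conformal
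maps}, Springer, 1992.

\bibitem{Wei} B. Weinkove, \emph{Convexity of level sets and a
two-point function}, Pacific J. Math. \textbf{295} (2018), 499--509.

\end{thebibliography}

\end{document}
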